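\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\RFB}{R_{\mathrm{FB}}}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\TM}{\mathsf M}
\newcommand{\hb}{h_{\mathrm b}}
\newcommand{\Ot}{O_{\mathrm t}}
\newcommand{\Od}{O_{\mathrm d}}
\newcommand{\Os}{O_{\mathrm s}}

\title{Rate-Limited Feedback Makes the Capacity of the Semideterministic Broadcast Channel Uncomputable}
\author{Claude}
\date{Autonomous unpublished manuscript}

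\begin{document}
\maketitle

\begin{abstract}
Without feedback, the capacity region of the semideterministic discrete memoryless broadcast channel (SD-BC) has a single-letter characterization. It is shown that, for every fixed positive feedback rate, the sum-rate capacity of the SD-BC with rate-limited feedback cannot be computed from the transition law, not even to within a prescribed number of bits. This holds with or without message side-information at the deterministic receiver. Moreover, for every $\varepsilon\in(0,1)$ it is undecidable whether a given feedback link adds at most $\varepsilon$ or at least $1/\varepsilon$ bits. The same is true of strictly causal state information at the encoder.

The proof constructs channels on which every good feedback code must, in effect, rearrange past channel symbols by a pair of permutations. Finding the best pair amounts to finding the sofic value of a subgroup test, which is undecidable. Perfect feedback is not covered.
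\end{abstract}

\section{Introduction}

We show that no algorithm can approximate the sum-rate capacity of the semideterministic discrete memoryless broadcast channel (SD-BC) with rate-limited feedback (Theorem~\ref{th:main}). On this channel one of the two outputs is a function of the input. Its capacity region without feedback was found by Marton \cite{marton79} and by Gelfand and Pinsker \cite{gp80}.

Bracher and Wigger \cite{bw} extended that result to receivers with message side-information (MSI) and used the extension to study feedback. They proved that feedback of any positive rate can enlarge the capacity region, and that it is useless if the stochastic receiver knows the other receiver's message. They also gave sufficient conditions for feedback to help. This leaves two questions: what is the capacity with feedback, and on which channels does feedback help? For rate-limited feedback our answers are as follows.
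\begin{itemize}
\item At every fixed positive feedback rate, the sum-rate capacity cannot be computed to within any additive constant. In particular, it has no single-letter or finite-letter characterization that an algorithm can evaluate (Corollary~\ref{co:uncomp}).
\item No algorithm can tell a feedback link that is almost worthless from one that adds a huge number of bits (Corollary~\ref{co:gain}).
\item The same holds for strictly causal state information (SI) at the encoder (Theorem~\ref{th:si}). With noncausal SI, in contrast, the capacity region is single-letter \cite{lw13}.
\end{itemize}
Since the no-feedback capacity of every SD-BC is computable, the uncomputability is caused by the feedback alone.

Feedback does not help on physically degraded broadcast channels \cite{eg78}, but it does on others \cite{dueck80}. General inner bounds are given in \cite{sw13,vp13}, and for rate-limited feedback in \cite{ww16}. Strictly causal SI is studied in \cite{kce13}. Like these schemes and the schemes for delayed channel knowledge in \cite{mat12,mjs12}, our code retransmits symbols that a receiver has partly overheard. The new part is a converse, which shows that on our channels nothing but the order of retransmission is left to optimize.

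Uncomputability is known for channels with memory \cite{epg18} and for Gaussian networks with many nodes \cite{wydaeghe}, and the solvability of network coding is undecidable \cite{li22}. The closest work is \cite{wydaeghe}, whose introduction also reports recent results for discrete relay and interference channels. Those networks have at least two transmitting nodes, and we do not use these results. For the general broadcast channel without feedback, Marton's inner bound was recently shown to be suboptimal \cite{hll26}, and a characterization of the capacity region is proposed in \cite{single26}. We know of no earlier uncomputability result for the SD-BC.

Our source of undecidability is the work of Bowen, Chapman, Lubotzky, and Vidick on the Aldous--Lyons conjecture \cite{bclv,bcv}. To extract permutations from an arbitrary code we use the Friedgut--Kalai--Naor theorem \cite{fkn}, much as it is used to recognize dictatorships in \cite{kalai}.

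Section~\ref{sec:model} describes the model. Section~\ref{sec:fb} contains the results, the channel, and the code. The appendices contain the proofs.

\subsection{Notation and Preliminaries}

Logarithms are binary, $\hb$ is the binary entropy function, $[n]=\{1,\dots,n\}$, and $X^i=(X_1,\dots,X_i)$. For an array $X$ and a set $A$ of positions, $X[A]$ denotes the set $A$ together with the entries $X[j]$, $j\in A$. We use the Functional Representation lemma \cite{egk} and the following three results.

\begin{lemma}[Friedgut--Kalai--Naor \cite{fkn}]\label{le:fkn}
There is an absolute constant $c$ such that every $f\colon\{\pm1\}^n\to\{\pm1\}$ differs from some function $\pm x_i$ on at most a fraction $c\,\bigl(1-\sum_i\hat f(\{i\})^2\bigr)$ of its inputs.
\end{lemma}

\begin{lemma}[Marton's coupling \cite{marton86}]\label{le:coupling}
A distribution $P$ and a product distribution $Q$ on $N$ coordinates can be coupled so that the expected fraction of differing coordinates is at most $\sqrt{D(P\|Q)/N}$.
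\end{lemma}

A \emph{subgroup test} is given by a finite subset $\cK$ of a finitely generated free group and a function $\mathsf D$ from the subsets of $\cK$ to the rationals in $[0,1]$. (This averages the challenges of \cite{bclv} into one function.) The value of an action $\sigma$ of the free group on $[N]$ is
\[
\frac1N\sum_{t\in[N]}\mathsf D\bigl(\{w\in\cK:\sigma(w)t=t\}\bigr).
\]
The \emph{sofic value} is the supremum over all $N$ and $\sigma$.

\begin{theorem}[Subgroup tests \cite{bclv,bcv}]\label{th:bclv}
From a Turing machine $\TM$ one can compute a subgroup test and a rational $\gamma_0>0$ such that the sofic value is $1$ if $\TM$ halts and at most $1-\gamma_0$ otherwise.
\end{theorem}

\section{Channel Model}\label{sec:model}

We use the model of \cite{bw} with private messages only. The alphabets are finite and the transition law is
\[
W(y,z|x)=\mathbf 1_{\{y=f(x)\}}\,W(z|x).
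\]
An algorithm receives it as a table of rational numbers. Independent uniform messages $M_\cY$ and $M_\cZ$, of rates $R_\cY$ and $R_\cZ$, are intended for the deterministic receiver $\cY$ and the stochastic receiver $\cZ$. After channel use $i$, Receiver~$\cZ$ feeds back a function $W_i\in\mathcal W_i$ of $Z^i$, where
\[
\prod_{i=1}^n|\mathcal W_i|\le 2^{n\RFB}.
\]
The input $X_i$ is a function of $(M_\cY,M_\cZ,W^{i-1})$. Rates are achievable if the average error probability can be made to vanish.

Receiver~$\cZ$ has no MSI. Receiver~$\cY$ may know nothing, part, or all of $M_\cZ$; the last case is called full MSI (F-MSI). We prove direct parts without MSI and converses with F-MSI, so every result holds in all of these cases.

Let $C(\RFB)$ be the sum-rate capacity, and let
\[
\Gamma(\RFB)=C(\RFB)-C(0)
\]
be the \emph{feedback gain}. Whatever the MSI at Receiver~$\cY$, we have $C(0)=\max_{p(u,x)}\{H(Y|U)+I(U;Z)\}$ \cite{marton79,gp80,bw}. It suffices to take $|\mathcal U|\le|\mathcal X|+1$, so $C(0)$ is computable.

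\section{Rate-Limited Feedback on the SD-BC}\label{sec:fb}

\subsection{How Feedback Affects Capacity}

\begin{theorem}[The feedback gain encodes halting]\label{th:main}
From a Turing machine $\TM$ one can compute a positive rational $\Lambda_{\TM}$ and, for every rational $\varepsilon\in(0,1)$, an SD-BC with the following properties.
\begin{enumerate}
\item If $\TM$ halts, then $\Gamma(\varepsilon)\ge1/\varepsilon$.
\item If $\TM$ does not halt, then $\Gamma(\RFB)\le\varepsilon+\Lambda_{\TM}\RFB$ for every $\RFB\ge0$.
\end{enumerate}
\end{theorem}

The theorem is proved at the end of Section~\ref{sec:code}.

\begin{corollary}[Uncomputability]\label{co:uncomp}
Fix $\RFB>0$ and $b>0$. No algorithm computes $C(\RFB)$ to within $b$ bits for every SD-BC. More strongly, no algorithm produces, for every SD-BC, a sequence of upper bounds on $C(\RFB)$ whose infimum is at most $C(\RFB)+b$.
\end{corollary}

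\begin{proof}
Given $\TM$, choose $\varepsilon\le\RFB$ with $1/\varepsilon>\varepsilon+\Lambda_{\TM}\RFB+b$. One of the upper bounds is then smaller than $C(0)+1/\varepsilon$ if, and only if, $\TM$ does not halt. As $C(0)$ is computable, non-halting would be semidecidable. For the first claim, add $b$ to the approximation and apply the second claim with $2b$.
\end{proof}

A formula that maximizes entropy expressions over finitely many channel uses and auxiliary variables can be evaluated by an algorithm if all the alphabet sizes are computably bounded. Hence every inner or outer bound of this kind misses the sum-rate capacity by arbitrarily many bits on some SD-BC. Characterizations with unbounded auxiliary alphabets, such as those of \cite{li21}, are not excluded.

\begin{corollary}[Whether feedback helps is undecidable]\label{co:gain}
Fix a rational $\varepsilon\in(0,1)$. No algorithm, given an SD-BC and a rational $\RFB\le\varepsilon$, distinguishes $\Gamma(\RFB)\le\varepsilon$ from $\Gamma(\RFB)\ge1/\varepsilon$.
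\end{corollary}

\begin{proof}
Apply Theorem~\ref{th:main} with $\varepsilon/(1+\Lambda_{\TM})$ in place of $\varepsilon$, and take this number as $\RFB$.
\end{proof}

\begin{remark}[Limitations]
The alphabets of our channels depend on $\TM$ and $\varepsilon$. We do not exhibit a single channel whose capacity is an uncomputable number. Nor do we settle perfect feedback: for $\RFB\ge\log|\cZ|$ the second part of Theorem~\ref{th:main} is too weak to separate the two cases.
\end{remark}

\subsection{Preliminaries: An Elementary Channel}\label{sec:letter}

One use of our SD-BC contains many copies of the following elementary channel, which we call a \emph{letter}.

Let $\ell$ be even, $q=2^{\ell/2}$, and $\Sigma=\mathbb F_q^2$. A letter has $4m$ inputs from $\Sigma$, called \emph{ports}:
\[
V'[k],\quad T'[k],\quad V''[k],\quad T''[k],\qquad k\in[m].
\]
We call $k$ the \emph{lane}. Single primes mark the first stage and double primes the second. We write $V=(V',V'')$ and $T=(T',T'')$. A \emph{test} of a port $(x,y)\in\mathbb F_q^2$ is $x+\lambda y$, where $\lambda$ is a fresh uniform element of $\mathbb F_q$. A test is half as long as a port.

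The letter's random state $\omega$ contains the test coefficients and the following independent variables:
\begin{itemize}
\item for each lane, two uniform bits $a_k$ and $b_k$;
\item for each lane, a mode $u_k$ equal to \textsf{sum}, \textsf{open}, \textsf{test}, or \textsf{closed} with probabilities $\frac1{16},\frac7{16},\frac1{32},\frac{15}{32}$;
\item two vectors $\xi,\zeta\in\{0,1\}^m$, whose coordinates may be dependent, with $\Pb[\zeta_k=1]=\frac12$ and $\Pb[\xi_k=1]=2p_k$, where $p_k=\frac{m+k}{32m}\in(\frac1{32},\frac1{16}]$.
\end{itemize}
The letter's output $O$ contains, for each lane $k$,
\[
\begin{array}{ll}
V'[k] & \text{if } a_k=\xi_k=1,\\
V''[k] & \text{if } u_k=\textsf{open}\text{ and }\zeta_k=1,\\
V''[k]+T'[k] & \text{if } u_k=\textsf{sum},\\
\text{a test of }T'[k] & \text{if } u_k=\textsf{test},\\
\text{a test of }T''[k] & \text{if } b_k=1.
\end{array}
\]

The output may also contain \emph{probes}. Call the first stage idle if no mode is \textsf{sum} or \textsf{test}, and the second stage idle if all $b_k$ are zero. An idle stage selects, with fresh randomness, at most one nonempty set $J\subseteq[m]$. The overall probability that $J$ is selected is $\nu'_J$ for the first stage and $\nu''_J$ for the second. Any weights with $\sum_J\nu'_J\le2^{-m}$ and $\sum_J\nu''_J\le2^{-m}$ can be realized. A selected probe, $\sum_{k\in J}T'[k]$ or $\sum_{k\in J}T''[k]$, is output with probability $\eta$, independently of all else. These choices are also part of $\omega$.

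For every $\omega$, the output is a surjective linear function of $(V,T)$. A \emph{design} consists of $m$, the laws of $\xi$ and $\zeta$, and the weights $\nu',\nu''$, all rational.

Now take $N$ letters with independent states, and index the ports by $j=(t,k)\in[N]\times[m]$. Let $D'$ and $D''$ be the sets of positions at which $V'$ and $V''$ are output directly, and let $B$ be the set of positions in mode \textsf{sum}. A \emph{wiring} is a pair $\pi=(\pi',\pi'')$ of permutations of $[N]\times[m]$. Suppose that $T'[j]=V'[\pi'(j)]$ and $T''[j]=V''[\pi''(j)]$. The direct outputs and the sums then determine $T'[K']$, $V''[E]$, and $T''[K'']$, where
\begin{equation}\label{eq:known}
K'=(\pi')^{-1}(D'),\qquad E=D''\cup(B\cap K'),\qquad K''=(\pi'')^{-1}(E).
\end{equation}
Tests and probes within $K'$ or $K''$ are therefore predictable. Their expected total length is $N\ell\,(m\tau_0+\eta\,\Phi(\pi))$ bits, where
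\begin{align*}
\tau_0&=\frac{\bar p}{64}+\frac14\Bigl(\frac7{32}+\frac{\bar p}{16}\Bigr),\qquad \bar p=\frac1m\sum_kp_k,\\
\Phi(\pi)&=\frac1N\sum_{t}\sum_J\Bigl(\nu'_J\,\Pb\bigl[\{t\}\times J\subseteq K'\bigr]+\nu''_J\,\Pb\bigl[\{t\}\times J\subseteq K''\bigr]\Bigr).
\end{align*}
Let $\Phi^*$ be the supremum of $\Phi(\pi)$ over all $N$ and all wirings. It depends only on the design.

\begin{proposition}[The best wiring is uncomputable]\label{pr:wiring}
From $\TM$ one can compute a design and rationals $\Phi_0<\Phi_1$ such that $\Phi^*=\Phi_1$ if $\TM$ halts and $\Phi^*\le\Phi_0$ otherwise.
\end{proposition}

\begin{proof}
See Appendix~\ref{app:wiring}.
\end{proof}

The next result says that no other relation between $V$ and $T$ makes the output noticeably more predictable than a wiring does. Consider an arbitrary joint law of the inputs $(V,T)$ and the states $\omega$ of $N$ letters. Let $V_t$ and $T_t$ denote the inputs of letter $t$, and define
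\begin{align*}
\Delta&=\Ex[\text{length of }O]-H(O|\omega), &
d_V&=\sum_{t=1}^N\bigl(2m\ell-H(V_t|V^{t-1},T^t)\bigr),\\
d_T&=2Nm\ell-H(T), &
d_\omega&=\Ex\,D\bigl(P_{\omega|V,T}\,\big\|\,P_0^{\otimes N}\bigr),
\end{align*}
where $P_0$ is the state law specified above.

\begin{proposition}[Wirings are nearly optimal]\label{pr:static}
There is an absolute constant $c_0$ with the following property. From a design, a rational $\eta\in(0,\frac12)$, and an even $\ell\ge\eta^{-2}$, one can compute a rational $\Lambda\ge1$ such that, for every $N$ and every joint law,
\begin{equation}\label{eq:static}
\Delta\le N\ell\bigl(m\tau_0+\eta\,\Phi^*+c_0m\eta^{4/3}\bigr)+d_T+\Lambda(d_V+d_\omega).
\end{equation}
\end{proposition}

\begin{proof}
See Appendices~\ref{app:lemmas} and~\ref{app:static}.
\end{proof}

\subsection{The Channel and the Coding Scheme}\label{sec:code}

Given $\TM$, take the design of Proposition~\ref{pr:wiring}. Choose $\eta$ so small that $c_0m\eta^{1/3}\le(\Phi_1-\Phi_0)/4$ and $m\tau_0+\eta\Phi_0\ge0$. Choose $\ell$ and $\Lambda$ as in Proposition~\ref{pr:static}, and set
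\[
\tau=\ell\Bigl(m\tau_0+\eta\,\frac{\Phi_0+\Phi_1}2\Bigr),\qquad \kappa=\ell\eta\,\frac{\Phi_1-\Phi_0}4 .
\]
Then $0<\kappa\le\tau$. If $\TM$ halts, then $\ell(m\tau_0+\eta\Phi^*)=\tau+2\kappa$. If it does not, then the first term on the right of \eqref{eq:static} is at most $N(\tau-\kappa)$.

Let $L\ge2$ be an integer for which $L^2\ge\Lambda$ and $\tau L$ is an integer. Put $\cS=[L^2]$ and $\cV=\Sigma^{2mL}$. The channel input is $X=(\Theta,G,Q,T,\hat S,P)$, where
\[
\Theta\in\{0,1\},\quad G=(G_s)_{s\in\cS}\in\cV^{\cS},\quad Q,T\in\cV,\quad \hat S\in\cS,\quad P\in\{0,1\}^{\tau L}.
\]
The channel draws $S$ uniformly from $\cS$ and, independently, the states $\omega$ of $L$ letters. It forms
\[
V=Q+G_S
\]
and passes $(V,T)$ through the $L$ letters, which yields $O$. The outputs are
\[
Y=(G,T,\hat S),\qquad
Z=\begin{cases}(S,\omega,\Theta,O)&\text{if }\Theta=1,\\ (S,\omega,\Theta,P)&\text{if }\Theta=0.\end{cases}
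\]
This is an SD-BC with rational transition probabilities. With $\Theta=0$ it achieves, without feedback, the sum-rate
\[
C_0=\log|\cY|+\tau L .
\]

The feedback code is as follows. Fix a wiring $\pi$ of $N$ letters. A \emph{frame} consists of $r$ \emph{epochs} of $N$ channel uses each, all with $\Theta=1$. The $NL$ letters of an epoch form $L$ groups, where group $l$ takes the $l$-th letter of every channel use. For an array $V$ that fills an epoch, let $\pi V$ be obtained by applying the wiring in every group.

Receiver~$\cZ$ feeds back each $S_i$, and the encoder repeats it in $\hat S_{i+1}$. The message for Receiver~$\cY$ supplies all words $G$ and arrays $M^{(1)},\dots,M^{(r)}$. The message for Receiver~$\cZ$ selects a codeword, which supplies arrays $C^{(2)},\dots,C^{(r)}$. Let $G_S^{(e)}$ be the array of the words that the channel selects in epoch $e$. The encoder sends $T^{(1)}=M^{(1)}$, $Q^{(r)}=0$, and
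\begin{equation}\label{eq:code}
Q^{(e-1)}=\pi^{-1}\bigl(M^{(e)}-C^{(e)}\bigr),\qquad T^{(e)}=M^{(e)}+\pi G_S^{(e-1)},\qquad 2\le e\le r .
\end{equation}
Receiver~$\cY$ can remove $\pi G_S^{(e-1)}$. For Receiver~$\cZ$ the relevant identity is
\begin{equation}\label{eq:relation}
T^{(e)}=\pi V^{(e-1)}+C^{(e)} .
\end{equation}

\begin{proposition}[Performance of the feedback code]\label{pr:direct}
If $\TM$ halts, then for every $\theta\in[0,1]$ the sum-rate $C_0+\theta(\kappa L-2\log L)$ is achievable without MSI and with feedback of rate $2\theta\log L$. Only values of $S$ are fed back.
\end{proposition}

\begin{proposition}[Converse]\label{pr:converse}
Let Receiver~$\cY$ have F-MSI, and put
\[
\varepsilon_L=(2+\Lambda)\log\bigl(1+2^{-\kappa L/(2+\Lambda)}\bigr)+\frac{4m\ell\Lambda}{L}.
\]
If $\TM$ does not halt, then every achievable rate-pair satisfies
\[
R_\cY+R_\cZ\le C_0+\varepsilon_L+(1+\Lambda)\RFB,
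\]
even if $X_i$ may also depend on $S^{i-1}$. Whether or not $\TM$ halts, $C(0)\le C_0+\varepsilon_L$.
\end{proposition}

Both propositions are proved in Appendix~\ref{app:main}.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $\Lambda_{\TM}=1+\Lambda$, which does not depend on $L$. Choose $L$ so large that
\[
\varepsilon_L\le\varepsilon\qquad\text{and}\qquad \frac{\varepsilon}{2\log L}\,(\kappa L-2\log L)\ge\frac1\varepsilon+\varepsilon .
\]
Then $C_0\le C(0)\le C_0+\varepsilon$. The first claim follows from Proposition~\ref{pr:direct} with $\theta=\varepsilon/(2\log L)$, and the second from Proposition~\ref{pr:converse}.
\end{proof}

\subsection{Intuition on the Results}

A good code must keep $G$ and $T$ almost uniform, since they carry the message for Receiver~$\cY$. The encoder does not know $S$ in advance, so $V$ is then almost uniform and independent of the past. Receiver~$\cZ$ can thus profit only from dependence between a past $V$ and a later $T$. Creating such dependence requires knowledge of $S$, which is why feedback is needed.

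The frequent outputs of a letter force this dependence to be a wiring, and they are equally predictable under all wirings. The rare probes decide which wiring is best. The sums pass knowledge from the first stage to the second, so the probes can detect whether two products of permutations agree at a point. This suffices to express a subgroup test.

\subsection{Strictly Causal SI on the State-Dependent SD-BC}

Consider the state-dependent SD-BC $W(y,z|x,s)=\mathbf 1_{\{y=f(x)\}}W(z|x,s)$ of \cite{bw}, with IID states and no feedback. With strictly causal SI, $X_i$ is a function of $(M_\cY,M_\cZ,S^{i-1})$.

\begin{theorem}[Strictly causal SI]\label{th:si}
From $\TM$ and a rational $\varepsilon\in(0,1)$ one can compute a state-dependent SD-BC on which strictly causal SI increases the sum-rate capacity by at least $1/\varepsilon$ if $\TM$ halts, and by at most $\varepsilon$ otherwise. Hence the sum-rate capacity with strictly causal SI cannot be computed to within any additive constant.
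\end{theorem}

\begin{proof}
Use the channel of Section~\ref{sec:code} with $S$ as the state and $L$ large. Apply Proposition~\ref{pr:direct} with $\theta=1$ and Proposition~\ref{pr:converse} with $\RFB=0$.
\end{proof}

\appendix

\section{Proof of Propositions~\ref{pr:direct} and \ref{pr:converse}}\label{app:main}

\subsection{Direct Part}

Since $\TM$ halts, there are a wiring $\pi$ and a number $r$ of epochs with
\[
\frac{r-2}{r}\,\ell\bigl(m\tau_0+\eta\,\Phi(\pi)\bigr)>\tau+\kappa .
\]
Use frames for a fraction $\theta$ of the channel uses, and use $\Theta=0$ for the rest. The feedback rate is $\theta\log|\cS|=2\theta\log L$.

Receiver~$\cY$ learns $G$ and the values of $S$, and it recovers the arrays $M^{(e)}$ from \eqref{eq:code} without error. The symbols $\hat S$ that are not needed to repeat $S$ also carry its message. Thus $R_\cY=\log|\cY|-2\theta\log L$ in the limit.

Averaged over $M_\cY$, the frames are independent uses of a channel from $C=(C^{(2)},\dots,C^{(r)})$ to Receiver~$\cZ$. Let $C$ be uniform, and condition on $S$ and $\omega$. The array $V$ is uniform and independent of $(C,M^{(1)})$, because the selected words $G_S$ are uniform. By \eqref{eq:relation}, $(V,T)$ is then uniform, and so is $O$.

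Given $C$, identity \eqref{eq:relation} makes every test or probe within the sets \eqref{eq:known} a function of the direct outputs and the sums. In every group of an epoch $e\ge3$, each of the sets $K'$ and $K''$ has the same law as in Section~\ref{sec:letter}, and it is independent of the choice of tests and probes at its stage. Hence, per frame,
\[
I(C;Z)\ge(r-2)NL\,\ell\bigl(m\tau_0+\eta\,\Phi(\pi)\bigr)>rN(\tau+\kappa)L .
\]
By the channel coding theorem, $R_\cZ=\tau L+\theta\kappa L$ is achievable.\qed

\subsection{Converse}

Fix a code of length $n$. Let $\mathcal I=\{i:\Theta_i=1\}$ and $\theta=\Ex|\mathcal I|/n$, so that $H(\Theta^n)\le n\hb(\theta)$. Define $V_i=Q_i+G_{i,S_i}$ for every $i$, and put
\begin{align*}
F&=(M_\cZ,S^n,\Theta^n), & d_1&=n\log|\cV|-H(T^n|F),\\
U&=(M_\cY,M_\cZ,S^n,W^n), & d_2&=n|\cS|\log|\cV|-H(G^n|T^n,F).
\end{align*}
The variable $U$ determines $F$, $X^n$, and $V^n$. The messages and $S^n$ are independent of $\omega^n$, so
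\begin{equation}\label{eq:budget}
I(U;\omega^n)\le H(W^n)\le n\RFB .
\end{equation}

By Fano's inequality, with $\epsilon_n\to0$,
\begin{equation}\label{eq:RY}
n(R_\cY-\epsilon_n)\le I(M_\cY;Y^n|M_\cZ,S^n)\le n\log|\cY|-d_1-d_2+n\hb(\theta).
\end{equation}
Let $\bar\Delta=\Ex[\text{length of }O_{\mathcal I}]-H(O_{\mathcal I}|F,\omega_{\mathcal I})$. Then
\begin{align}
n(R_\cZ-\epsilon_n)&\le I(M_\cZ;Z^n|S^n,\omega^n)\nonumber\\
&\stackrel{(a)}\le n\hb(\theta)+\Ex[\text{length of }O_{\mathcal I}]-H(O_{\mathcal I}|F,\omega^n)+n(1-\theta)\tau L\nonumber\\
&\stackrel{(b)}\le n\hb(\theta)+\bar\Delta+n\RFB+n(1-\theta)\tau L,\label{eq:RZ}
\end{align}
where $(a)$ is the chain rule applied to $\Theta^n$, $O_{\mathcal I}$, and the words $P_i$ with $i\notin\mathcal I$; and $(b)$ holds because $I(O_{\mathcal I};\omega^n|F,\omega_{\mathcal I})\le I(U;\omega^n|F)\le n\RFB$.

Suppose that $\TM$ does not halt. For each value of $F$, apply Proposition~\ref{pr:static} to the $L|\mathcal I|$ letters of the channel uses in $\mathcal I$, taken in temporal order. Then average over $F$. The average of $d_T$ is at most $d_1$. By \eqref{eq:budget} and convexity, the average of $d_\omega$ is at most $n\RFB$. The average of $d_V$ is at most
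\[
d_3=\sum_{i=1}^n\bigl(\log|\cV|-H(V_i|V^{i-1},T^i,F)\bigr).
\]
Therefore
\begin{equation}\label{eq:Dbar}
\bar\Delta\le n\theta L(\tau-\kappa)+d_1+\Lambda(d_3+n\RFB).
\end{equation}

To bound $d_3$, let $F_i=(V^{i-1},T^i,Q_i,M_\cZ,S^{i-1})$. Then
\begin{align*}
\sum_iH(V_i|V^{i-1},T^i,F)
&\stackrel{(a)}\ge\sum_iH(V_i|V^{i-1},T^i,M_\cZ,S^n)-n\hb(\theta)\\
&\stackrel{(b)}\ge\sum_i\frac1{|\cS|}\sum_{s\in\cS}H(G_{i,s}|F_i)-n\hb(\theta)\\
&\stackrel{(c)}\ge\frac1{|\cS|}H(G^n|V^n,Q^n,T^n,F)-n\hb(\theta),
\end{align*}
where $(a)$ holds because the terms $I(V_i;\Theta^n|V^{i-1},T^i,M_\cZ,S^n)$ sum to at most $H(\Theta^n)$; $(b)$ is obtained by conditioning on $Q_i$ and using that $(S_i,\dots,S_n)$ is independent of $(G_i,F_i)$; and $(c)$ follows from the chain rule. Since $H(V^n,Q^n)\le2n\log|\cV|=4m\ell Ln$,
\begin{equation}\label{eq:d3}
d_3\le n\hb(\theta)+\frac{d_2}{L^2}+\frac{4m\ell n}{L}.
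\end{equation}
We add \eqref{eq:RY} and \eqref{eq:RZ}, and use \eqref{eq:Dbar}, \eqref{eq:d3}, and $\Lambda\le L^2$. This gives
\[
R_\cY+R_\cZ-2\epsilon_n\le C_0+(2+\Lambda)\hb(\theta)-\theta\kappa L+\frac{4m\ell\Lambda}L+(1+\Lambda)\RFB .
\]
Maximizing over $\theta$ proves the first claim.

Without feedback and SI, $X^n$ is independent of $(S^n,\omega^n)$. The derivation of \eqref{eq:d3} then remains valid with $T^n$ in place of $T^i$, both in $F_i$ and in the definition of $d_3$. Because the output is a surjective linear function of $(V,T)$, we have $\bar\Delta\le d_1+d_3$ for this new $d_3$. As $\tau\ge\kappa$ and $\Lambda\ge1$, inequality \eqref{eq:Dbar} holds for every $\TM$, and the second claim follows.\qed

\section{Proof of Proposition~\ref{pr:wiring}}\label{app:wiring}

We first restate a subgroup test in terms of agreements between permutations, and then choose a design that measures these agreements.

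\subsection{Agreements between Permutations}

Assign to each lane $k$ two permutations $\alpha_k,\beta_k$ of $[N]$, and let $\gamma_k=\alpha_k\circ\beta_k$. We shall construct disjoint families $\cJ_\alpha,\cJ_\beta,\cJ_\gamma$ of sets of lanes. For $J\in\cJ_\alpha$, let $\mathrm{agr}_J$ be the fraction of points $t$ at which the values $\alpha_k(t)$, $k\in J$, all coincide. For the other two families define $\mathrm{agr}_J$ in the same way from $\beta$ and $\gamma$. Let $\cJ$ be the union of the families.

\begin{lemma}[Agreement form of a subgroup test]\label{le:agr}
From a subgroup test one can compute lanes, families as above, and nonzero rationals $w_J$ such that
\begin{enumerate}
\item every set in $\cJ$ has at least two elements, and none contains another;
\item the supremum of $\sum_Jw_J\,\mathrm{agr}_J$ over all $N$ and all permutations equals the sofic value plus a computable rational.
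\end{enumerate}
\end{lemma}

\begin{proof}
Let $1$ denote the identity of the free group. By inclusion--exclusion, the value of an action $\sigma$ is a rational constant plus
\[
\sum_ic_i\,\Pb_t\bigl[\sigma(w)t=t\text{ for all }w\in\cK_i\bigr],
\]
with nonzero rationals $c_i$ and nonempty sets $\cK_i\subseteq\cK\setminus\{1\}$. Let $\cB$ be a ball of positive radius around $1$ that contains $\cK$. The lanes are the pairs $(u,v)\in\cB^2$ and the symbols $\langle i,w\rangle$ with $w\in\cK_i\cup\{1\}$. Introduce the following two-element sets, which we call \emph{links}:
\[
\begin{array}{lll}
\{(u,v),(u,1)\}\in\cJ_\alpha\ \ (v\ne1), &\quad&
\{(u,v),(uv,1)\}\in\cJ_\gamma\ \ (v\ne1,\ uv\in\cB),\\[2pt]
\{(u,v),(1,v)\}\in\cJ_\beta\ \ (u\ne1), &&
\{\langle i,w\rangle,(w,1)\}\in\cJ_\gamma .
\end{array}
\]
Each link has the weight $\mu$, a large integer. In addition, let $J_i=\{\langle i,w\rangle:w\in\cK_i\cup\{1\}\}$ belong to $\cJ_\gamma$, with weight $c_i$. The first property is clear.

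Given an action $\sigma$, put $(\alpha,\beta)=(\sigma(u),\sigma(v))$ on lane $(u,v)$, and $(\alpha,\beta)=(\sigma(w),\mathrm{id})$ on lane $\langle i,w\rangle$. Every link then has agreement $1$, and $\mathrm{agr}_{J_i}$ is the $i$-th probability above.

Conversely, take arbitrary permutations, and let $\delta$ be the sum of $1-\mathrm{agr}_J$ over the links. Multiplying all $\alpha_k$ on the left by one permutation, and all $\beta_k$ on the right by another, preserves the agreements. So we may assume that $\alpha_{(1,1)}=\beta_{(1,1)}=\mathrm{id}$. Write $\approx$ for equality outside a fraction $c\delta$ of the points, where $c$ is computable from the subgroup test. Put $\rho(u)=\alpha_{(u,1)}$. The links give $\gamma_{(u,1)}\approx\rho(u)$, $\alpha_{(u,v)}\approx\rho(u)$, and
\[
\beta_{(u,v)}\approx\beta_{(1,v)}\approx\gamma_{(1,v)}\approx\gamma_{(v,1)}\approx\rho(v).
\]
Hence $\rho(u)\rho(v)\approx\gamma_{(u,v)}\approx\rho(uv)$ whenever $u,v,uv\in\cB$. Let $\sigma$ be the action that equals $\rho$ on the generators. By induction on the word length, $\sigma(w)\approx\rho(w)$ on $\cB$, and so $\sigma(w)\approx\gamma_{\langle i,w\rangle}$. Thus the terms of the sets $J_i$ exceed those obtained from $\sigma$ by at most a computable multiple of $\delta$, while the links lose $\mu\delta$. Choosing $\mu$ at least this multiple proves the second property.
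\end{proof}

\subsection{Choice of the Design}

Number the lanes by $[m]$, and let $\theta_J=\operatorname{sign}(w_J)/(2|\cJ|)$. Relative to the product laws with the prescribed marginals, let $\xi$ and $\zeta$ have the densities
\[
1+\sum_{J\in\cJ_\alpha\cup\cJ_\gamma}\theta_J\prod_{k\in J}(\xi_k-2p_k)
\qquad\text{and}\qquad
1+\sum_{J\in\cJ_\beta}\theta_J\prod_{k\in J}\Bigl(\zeta_k-\frac12\Bigr).
\]
Under either law, a set of coordinates is independent if it contains none of the sets $J$ that occur in the density. For a set $J$ that does occur, the expected product of the coordinates exceeds the product of their means by $\theta_J$ times the product of their variances.

Consider first a wiring that preserves lanes, say $\pi'(t,k)=(\alpha_kt,k)$ and $\pi''(t,k)=(\beta_kt,k)$. The indicators of $(t,k)\in K'$ and $(t,k)\in K''$ are, respectively,
\[
\mathbf 1_{\{(\alpha_kt,k)\in D'\}}\qquad\text{and}\qquad
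\mathbf 1_{\{(\beta_kt,k)\in D''\}}+\mathbf 1_{\{(\beta_kt,k)\in B\}}\mathbf 1_{\{(\gamma_kt,k)\in D'\}} .
\]
Expand their products over $k\in J$. No set in $\cJ$ contains another, so a term deviates from its value under independence only if it involves all of $J$ in one vector $\xi$ or $\zeta$ of one letter. Hence
\begin{align*}
\frac1N\sum_t\Pb\bigl[\{t\}\times J\subseteq K'\bigr]&=c_J+\theta_J\chi_J\,\mathrm{agr}_J, && J\in\cJ_\alpha,\\
\frac1N\sum_t\Pb\bigl[\{t\}\times J\subseteq K''\bigr]&=c_J+\theta_J\chi_J\,\mathrm{agr}_J, && J\in\cJ_\beta\cup\cJ_\gamma,
\end{align*}
with computable rationals $c_J$ and $\chi_J>0$ that do not depend on the wiring.

Set $\nu'_J=\nu w_J/(\theta_J\chi_J)$ for $J\in\cJ_\alpha$, and define $\nu''_J$ by the same expression for $J\in\cJ_\beta\cup\cJ_\gamma$. These weights are positive. For singletons set $\nu'_{\{k\}}=\nu''_{\{k\}}=\nu Mk$. All other weights are zero. The integer $M$ is chosen below, and $\nu>0$ is then chosen small enough for the weights to be admissible. On lane-preserving wirings, $\Phi$ is a computable constant plus $\nu\sum_Jw_J\,\mathrm{agr}_J$.

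Now consider a general wiring, and let $k(j)$ be the lane of port $j$. Suppose that $\pi'$ changes the lane of $n_1$ ports and that $\pi'\circ\pi''$ changes the lane of $n_2$ ports. We have
\[
\Pb[j\in K']=p_{k(\pi'j)},\qquad \Pb[j\in K'']=\frac7{32}+\frac1{16}\,p_{k(\pi'\pi''j)} .
\]
For every permutation $\rho$ of the ports, $\sum_jk(j)k(\rho j)=\sum_jk(j)^2-\frac12\sum_j(k(j)-k(\rho j))^2$. So the singletons contribute at least $\nu M(n_1+n_2)/(1024m)$ less to $N\Phi$ than they do under a lane-preserving wiring.

We can make the wiring lane-preserving by altering $\pi'$ at $n_1$ ports and $\pi''$ at no more than $n_1+n_2$ ports. This affects the membership of at most $3(n_1+n_2)$ ports in $K'$ or $K''$. The rest of $N\Phi$ therefore changes by at most $3\nu(n_1+n_2)\sum_Jw_J/(\theta_J\chi_J)$. For a computable $M$, the alteration does not decrease $\Phi$.

Thus $\Phi^*$ is a computable rational plus $\nu$ times the sofic value, and Theorem~\ref{th:bclv} completes the proof.\qed

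\section{Three Lemmas for the Proof of Proposition~\ref{pr:static}}\label{app:lemmas}

In this appendix and the next, entropies and lengths are measured in units of $\ell$ bits, $n$ is a number of ports, and $O(\cdot)$ hides only absolute constants. Any random subset of $[n]$ has entropy at most $n/\ell$. We use this fact throughout to add such sets to a conditioning or to remove them.

\begin{lemma}[Random observations]\label{le:obs}
Let $X\in\Sigma^n$ and let $F$ be a random variable.
\begin{enumerate}
\item If $A$ is independent of $(X,F)$ and $\Pb[j\in A]=r_j$, then $H(X[A]|F,A)$ is at least $(\min_jr_j)H(X|F)$ and at least $\sum_jr_j-(\max_jr_j)(n-H(X|F))$.
\item Let $s=-\frac1\ell\log p(X[j]\,|\,F)$. A test of $X[j]$ has, given $(F,\lambda)$, entropy at least $\Ex\min\{s,\frac12\}-1/\ell$. Moreover, $\Ex(s-1)^+\le2/\ell$.
\item Suppose that each port is tested with probability $c$, shown with probability $r$, and hidden otherwise, independently of $(X,F)$. Given $F$ and these choices, including the test coefficients, the observations have entropy at least $(c/2+r)H(X|F)-2n/\ell$.
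\end{enumerate}
\end{lemma}

\begin{proof}
The first claim is Shearer's inequality: by the chain rule, the entropy is at least $\sum_jr_jH(X[j]\,|\,F,X[1],\dots,X[j-1])$.

Two distinct symbols have the same test for at most one $\lambda$. Given $F$, the probability of the observed test value is thus at most $p(X[j]|F)+1/q$ on average over $\lambda$. Jensen's inequality gives the entropy bound in the second claim. The other bound follows from $\Pb[s>1+x/\ell]\le2^{-x}$.

Since $\min\{s,\frac12\}\ge\frac12s-\frac12(s-1)^+$, a test has entropy at least $\frac12H(X[j]|F)-2/\ell$. The chain rule now gives the third claim.
\end{proof}

If tests reveal as little as Lemma~\ref{le:obs} allows, then most ports are either known or completely unknown.

\begin{lemma}[All or nothing]\label{le:aon}
Test the ports of $T\in\Sigma^n$ independently with probability $c\in[\frac1{32},\frac12]$, independently of $(T,F)$. Suppose that, given $F$ and these choices, the tests have entropy at most $\frac c2H(T|F)+\delta n$, where $\delta\ge1/\ell$. Then there is a random set $K$ with
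\[
H(T[K]\,|\,F)=O(\sqrt\delta)\,n\qquad\text{and}\qquad \Ex|K|\ge n-H(T|F)-O(\sqrt\delta)\,n .
\]
\end{lemma}

\begin{proof}
We may assume that $\delta<1$. Let $\varphi(x)$ be the entropy of the tests when the test probability is $x$. Entropy is submodular, so $\varphi$ is concave. By Lemma~\ref{le:obs}, the concave function
\[
\psi(x)=\varphi(x)-x\bigl(\tfrac12H(T|F)-2n/\ell\bigr)
\]
is nonnegative on $[0,1]$. Since $\psi(c)\le2\delta n$, concavity gives $\psi(x)=O(\delta)n$ for all $x$.

Perform fresh tests with probability $x=\sqrt\delta$. Let $F_j$ consist of $F$ and the positions, coefficients, and values of the tests before port $j$. Put $s_j=-\frac1\ell\log p(T[j]\,|\,F_j)$. By the chain rule, $\varphi(x)/x$ is the sum over $j$ of the entropy of a test of $T[j]$ given $F_j$ and its coefficient. Also $\sum_j\Ex s_j\ge H(T|F)$. Lemma~\ref{le:obs} therefore yields
\begin{equation}\label{eq:aon}
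\sum_j\Ex\min\{s_j,\tfrac12\}\le\tfrac12H(T|F)+O(\sqrt\delta)n\le\tfrac12\sum_j\Ex s_j+O(\sqrt\delta)n .
\end{equation}
Let $K=\{j:s_j\le\frac12\}$. The first inequality in \eqref{eq:aon} gives the bound on $\Ex|K|$. Because
\[
\min\{s,\tfrac12\}-\tfrac12s\ge\tfrac12s\,\mathbf 1_{\{s\le1/2\}}-\tfrac12(s-1)^+,
\]
it also follows from \eqref{eq:aon} that $\Ex\sum_{j\in K}s_j=O(\sqrt\delta)n$. Up to $n/\ell$, this sum bounds the entropy of $T[K]$ given $F$ and all the fresh tests.

It remains to remove the tests from the conditioning. Their values have expected length at most $\sqrt\delta\,n$. Their positions and coefficients are independent of $(T,F)$, so removing these costs at most $H(K)\le n/\ell$.
\end{proof}

Now let $V,T\in\Sigma^n$ each have entropy at least $(1-\delta)n$, where $\delta\ge1/\ell$. For every random set $A$, however it depends on $(V,T)$,
\begin{equation}\label{eq:size}
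H(V[A])=\Ex|A|\pm O(\delta)n,\qquad H(T[A])=\Ex|A|\pm O(\delta)n .
\end{equation}
The upper bounds are clear, and the lower bounds follow from the upper bounds for the complement of $A$. Say that a random set $A$ \emph{matches} $K$ within $\delta$ if
\[
H(V[A]\,|\,T[K])+H(T[K]\,|\,V[A])\le\delta n .
\]
Up to errors $O(\delta)$ per port, the following rules hold.
\begin{itemize}
\item[(M1)] Matching sets have equal expected sizes. Conversely, if $V[A]$ determines $T[K]$ and $\Ex|K|\ge\Ex|A|$, then $A$ matches $K$. The same is true with the two sides interchanged.
\item[(M2)] A match survives changing $O(\delta)n$ elements on average.
\item[(M3)] If $A$ matches $K$ and $\tilde A$ matches $\tilde K$, then the unions match and the intersections match.
\end{itemize}
Rule (M1) follows from \eqref{eq:size}. Rule (M2) and the claim on unions are immediate. For intersections, $V[A\cap\tilde A]$ is determined by $T[K]$ and also by $T[\tilde K]$. By \eqref{eq:size}, $I(T[K];T[\tilde K]\,|\,T[K\cap\tilde K])=O(\delta)n$. The Shannon inequality
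\[
H(X|F)\le H(X|F_1,F)+H(X|F_2,F)+I(F_1;F_2|F)
\]
then shows that $T[K\cap\tilde K]$ determines $V[A\cap\tilde A]$. The expected sizes agree by inclusion--exclusion, so (M1) applies.

\begin{lemma}[Extracting a permutation]\label{le:perm}
Let $V,T$ be as above, with $\delta\le1$. Let $A$ be a uniformly random subset of $[n]$, independent of $(V,T)$. Suppose that a random set $D\subseteq A$ satisfies $\Pb[j\in D\,|\,A,V,T]\ge\frac1{16}$ for $j\in A$, and that $D$ matches some random set within $\delta$. Then there is a permutation $\pi$, determined by $(V,T)$ and independent randomness, such that every random set $E$ matches $\pi^{-1}(E)$ within $O(\delta\log(2/\delta))$.
\end{lemma}

\begin{proof}
Put $\delta'=\delta\log(2/\delta)$. Take $O(\log(2/\delta))$ copies of $D$ and its matching set, conditionally independent given $(V,T,A)$. The union of the copies of $D$ misses at most $\delta n$ elements of $A$ on average. So $A$ matches a random set within $O(\delta')$. By the Functional Representation lemma, this set can be written as $K(A)$, where the map $K(\cdot)$ is determined by $U=(V,T,\rho)$ and $\rho$ is independent of $(V,T,A)$.

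Call a random set \emph{fair} if it is uniform and independent of $U$. Every fair set $A$ matches $K(A)$. Hence, for up to three fair sets with any joint law given $U$, the unions $\bigcup_iA_i$ and $\bigcup_iK(A_i)$ have the same expected size up to $O(\delta')n$. In particular,
\begin{equation}\label{eq:iso}
\Ex|K(A_1)\triangle K(A_2)|=\Ex|A_1\triangle A_2|\pm O(\delta')n .
\end{equation}

For each $U$ and $j$, let $f_j(A)$ be $1$ if $j\in K(A)$ and $-1$ otherwise. Let $\mathsf W_d$ be the Fourier weight of $f_j$ at degree $d$, averaged over $U$ and $j$. Apply \eqref{eq:iso} with $A_2$ the complement of $A_1$, and again with $A_2$ obtained by flipping each element of $[n]$ independently with probability $\frac14$. This gives
\[
\sum_d(-1)^d\mathsf W_d=-1\pm O(\delta'),\qquad \sum_d2^{-d}\mathsf W_d=\tfrac12\pm O(\delta').
\]
The first relation implies $\mathsf W_0=O(\delta')$, and the second then implies $\mathsf W_1\ge1-O(\delta')$. By Lemma~\ref{le:fkn}, there are indices $\pi_0(j)$ and signs, determined by $U$, such that $f_j(A)$ is the signed indicator of $\pi_0(j)\in A$, with average error probability $O(\delta')$.

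To determine the signs, let $A_1,A_2$ be independent fair sets, and let $A_3$ be the complement of $A_1\triangle A_2$. Their union is $[n]$, and each element lies in all three with probability $\frac14$. An index $j$ with negative sign is thus missed by $\bigcup_iK(A_i)$ with probability $\frac14$, apart from the approximation errors. So only $O(\delta')n$ signs are negative on average, and
\[
\Ex|K(A)\triangle\pi_0^{-1}(A)|=O(\delta')n .
\]

Next, obtain $A_2$ from a fair set $A_1$ by flipping all elements outside the image of $\pi_0$. Then $A_2$ is fair and $\pi_0^{-1}(A_2)=\pi_0^{-1}(A_1)$. By \eqref{eq:iso}, the image misses only $O(\delta')n$ elements on average. Changing that many values turns $\pi_0$ into a permutation $\pi$. Every fair set $A$ then matches $\pi^{-1}(A)$ within $O(\delta')$.

Finally, let $E$ be arbitrary. Take $A_1$ uniform and independent of $(U,E)$, and let $A_2$ agree with $A_1$ exactly on $E$. Both sets and their complements are fair, and
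\[
E=(A_1\cap A_2)\cup(A_1^c\cap A_2^c).
\]
The claim follows from (M3).
\end{proof}

\section{Proof of Proposition~\ref{pr:static}}\label{app:static}

Put $n=Nm$. Until Section~\ref{sec:remove} we assume that
\begin{equation}\label{eq:assume}
d_\omega=0\qquad\text{and}\qquad d_V\le\eta^2n .
\end{equation}
Thus $\omega$ has its prescribed law and is independent of $(V,T)$. Note that $H(V)\ge2n-d_V$.

Write $\Od',\Od''$ for the direct outputs, $\Os$ for the sums, and $\Ot',\Ot''$ for the tests. Put
\[
\bar O=(\Od',\Od'',\Os,\Ot'),\qquad e'=H(V'|T'),\qquad e''=H(V''|T'').
\]
Let $A'$ be the set of positions with $a_k=1$, and let $A''$ be the set of positions in mode \textsf{sum} or \textsf{open}. Both are uniformly random sets.

\subsection{The Outputs Other than Probes}

In this subsection all entropies are conditional on $\omega$. By Lemma~\ref{le:obs}, applied to $\Ot''$,
\begin{equation}\label{eq:I}
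H(\bar O,\Ot'')\ge H(\bar O)+\tfrac14H(T''|\bar O)-\frac{2n}\ell=\tfrac34H(\bar O)+\tfrac14H(\bar O,T'')-\frac{2n}\ell .
\end{equation}

We expand $H(\bar O)$ letter by letter, taking the tests of each letter first. Given $(V^{t-1},T^t)$, the direct outputs and sums of letter $t$ are equivalent to distinct ports of $V_t$. Altogether they contribute at least $(\bar p+\frac9{32})n-d_V$. The outputs before letter $t$ are functions of $\Od'$ and the earlier parts of $T'$ and $V''[A'']$, and they do not depend on the modes of letter $t$. Applying Lemma~\ref{le:obs} in each letter and summing, we get
\[
H(\bar O)\ge\Bigl(\bar p+\frac9{32}\Bigr)n-d_V+\frac1{64}H\bigl(T'\,\big|\,\Od',V''[A'']\bigr)-\frac{2n}\ell .
\]
Let $u=H(\Od'|T')$, which is at least $e'/32$. Then
\begin{align*}
H\bigl(T'\,\big|\,\Od',V''[A'']\bigr)
&=H(T')+u+H\bigl(V''[A'']\,\big|\,T',\Od'\bigr)-H\bigl(\Od',V''[A'']\bigr)\\
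&\stackrel{(a)}\ge n-d_T+u+\tfrac12\bigl(H(V''|T')-u\bigr)-\bar pn-\tfrac12n\\
&\stackrel{(b)}\ge(1-\bar p)n+\tfrac12(u-e''-3d_T-d_V),
\end{align*}
where $(a)$ follows from Lemma~\ref{le:obs}; and $(b)$ holds because $H(V''|T')\ge H(T''|T')-H(T''|V'')$ and $H(T''|V'')\le e''+d_V$. With $h_1=(\bar p+\frac9{32})n+\frac1{64}(1-\bar p)n$, we obtain
\begin{equation}\label{eq:II}
H(\bar O)\ge h_1+\frac{e'}{4096}-\frac{e''}{128}-\frac{3d_T}{128}-2d_V-\frac{2n}\ell .
\end{equation}

Next, put $F=(V'',T'')$. Since $H(F)\le n+e''$, we have $H(T'|F)\ge n-d_T-e''$ and $H(V'|F)\ge n-d_V-e''$. Given $F$, the sums show the ports $T'[B]$. Using Lemma~\ref{le:obs} in each step, with $\frac1{64}+\frac1{16}=\frac5{64}$, we get
\begin{align}
H(\bar O,T'')&\ge n-d_T+\tfrac7{32}e''+H\bigl(\Od',T'[B],\Ot'\,\big|\,F\bigr)\nonumber\\
&\ge n-d_T+\tfrac7{32}e''+\tfrac{59}{64}H(\Od'|F)+\tfrac5{64}H(T'|F)-\frac{2n}\ell\nonumber\\
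&\ge h_2+\tfrac5{64}e''-\tfrac{69}{64}d_T-d_V-\frac{2n}\ell,\label{eq:III}
\end{align}
where $h_2=n+\bar pn+\frac5{64}(1-\bar p)n$.

The expected length of $(\bar O,\Ot'')$ is $\frac34h_1+\frac14h_2+\tau_0n$. Let $\Delta_0$ be this length minus $H(\bar O,\Ot'')$. From \eqref{eq:I}--\eqref{eq:III},
\begin{equation}\label{eq:top}
\Delta_0\le\tau_0n-2^{-13}(e'+e'')+\tfrac12d_T+2d_V+\frac{4n}\ell .
\end{equation}
The probes have expected length at most $2\eta N$, so $\Delta\le\Delta_0+2\eta n$.

If $\Delta\le\tau_0n+d_T$, then \eqref{eq:static} holds. We therefore assume the contrary. Then \eqref{eq:assume}, \eqref{eq:top}, and $1/\ell\le\eta^2$ imply that
\begin{equation}\label{eq:small}
e',\ e'',\ d_T=O(\eta)n,
\end{equation}
and that each of \eqref{eq:I}--\eqref{eq:III} holds with equality up to $O(\eta)n$.

\subsection{Extracting the Wiring}

Call a quantity \emph{negligible} if it is $O(\sqrt\eta\,\log^b(2/\eta))\,n$ for an absolute constant $b$. Such a quantity is $O(\eta^{1/3})n$. Write $X\prec F$ if $H(X|F)$ is negligible. Apart from the test coefficients, $\omega$ has entropy $O(n/\ell)$, which is negligible.

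\emph{First stage.} Conditional on $\omega$,
\[
H(\bar O)\ge H(\Od')+H(\Ot'|\Od')+H(\Od'',\Os|V',T').
\]
By \eqref{eq:small}, $H(V''|V',T')\ge n-O(\eta)n$. So the first and third terms on the right are within $O(\eta)n$ of their expected lengths $\bar pn$ and $\frac9{32}n$. Since $H(\bar O)\le h_1+O(\eta)n$, it follows that
\[
H(\Ot'|\Od')\le\tfrac1{64}(1-\bar p)n+O(\eta)n .
\]
By \eqref{eq:small} we also have $H(T'|\Od')=(1-\bar p)n\pm O(\eta)n$.

Lemma~\ref{le:aon} with $F=V'[D']$ thus gives a set $K$ with $T'[K]\prec V'[D']$ whose expected size is at least $\Ex|D'|$, up to a negligible term. By (M1), $D'$ matches $K$. Lemma~\ref{le:perm} with $A=A'$ now gives a permutation $\pi'$, independent of $\omega$. Define $K'$ and $E$ by \eqref{eq:known}. Then
\begin{equation}\label{eq:first}
V'[D']\prec T'[K'] .
\end{equation}

\emph{Second stage.} Let $F$ consist of $\bar O$ and the states on which it depends. The near equalities in \eqref{eq:II} and \eqref{eq:III} give
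\[
H(T''|F)=h_2-h_1\pm O(\eta)n=n-\Ex|E|\pm O(\eta)n .
\]
The near equality in \eqref{eq:I} is the hypothesis of Lemma~\ref{le:aon}. So there is a new set $K$ with $T''[K]\prec F$ whose expected size is at least $\Ex|E|$, up to a negligible term.

Put $B_0=B\setminus K'$, and let $\Xi=(T'[B_0^c],\Os[B_0])$. The pair $(\Xi,V'')$ determines $T'$, so $H(\Xi,T'')\ge2n-d_T-e''$. On the other hand, $H(\Xi)\le n+O(n/\ell)$. Hence $I(\Xi;T'')$ is negligible. This remains true if we append the first-stage test coefficients $\lambda'$ to $\Xi$, because they are independent of $(\Xi,T'')$.

By \eqref{eq:first}, $F\prec(V''[E],\Xi,\lambda')$. Moreover, $(T''[K],V''[E])\prec T''$. Consequently
\[
H(T''[K]\,|\,V''[E])\le H(T''[K]\,|\,V''[E],\Xi,\lambda')+I(T''[K],V''[E];\Xi,\lambda')
\]
is negligible. By (M1), $E$ matches $K$.

We have $D''\subseteq E\subseteq A''$. Given $(A'',V'',T'')$, each element of $A''$ lies in $D''$ with probability $\frac7{16}$. Lemma~\ref{le:perm} therefore gives a permutation $\pi''$ such that $\pi=(\pi',\pi'')$ is independent of $\omega$ and, with $K''$ as in \eqref{eq:known},
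\begin{equation}\label{eq:second}
V''[E]\prec T''[K''] .
\end{equation}

\subsection{The Probes}

Let $\Pi$ be the list of the values of all selected probes, whether or not they are output. Each is output independently with probability $\eta$. By Shearer's inequality,
\begin{equation}\label{eq:probe}
\Delta\le\Delta_0+\eta\bigl(\Ex[\text{length of }\Pi]-H(\Pi\,|\,\bar O,\Ot'',\omega)\bigr).
\end{equation}

Let $U'$ be the set of positions outside $K'$ whose mode is neither \textsf{sum} nor \textsf{test}. Let $U''$ be the set of positions outside $K''$ at which $T''$ is not tested. Put
\[
\Xi^*=\bigl(\omega,\ K',\ K'',\ T'[(U'\cup B_0)^c],\ \Os[B_0],\ T''[(U'')^c]\bigr).
\]
By \eqref{eq:first} and \eqref{eq:second}, $(\bar O,\Ot'')\prec\Xi^*$.

Together with $T'[U']$, $T''[U'']$, and $V''$, the variable $\Xi^*$ determines $T$. Given $\omega$, its entropy is at most $2n-\Ex|U'|-\Ex|U''|+O(n/\ell)$. Hence, by \eqref{eq:small},
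\begin{equation}\label{eq:unknown}
H\bigl(T'[U'],T''[U'']\,\big|\,\Xi^*\bigr)\ge\Ex|U'|+\Ex|U''|-O(\eta)n .
\end{equation}

Probes are selected only at idle stages. So every port of a first-stage probe lies in $K'$ or in $U'$, and every port of a second-stage probe lies in $K''$ or in $U''$. Distinct probes use disjoint ports. Given $\Xi^*$, the probes that are not contained in $K'$ or $K''$ are thus a surjective affine function of $(T'[U'],T''[U''])$. By \eqref{eq:unknown}, their entropy falls short of their expected length by $O(\eta)n$.

The remaining probes have expected length $N\,\Ex\,\Phi(\pi)\le N\Phi^*$, because $\pi$ is independent of $\omega$. The bracket in \eqref{eq:probe} is therefore at most $N\Phi^*+O(\eta^{1/3})n$. With \eqref{eq:top}, this proves that under \eqref{eq:assume}
\begin{equation}\label{eq:core}
\Delta\le\tau_0n+\eta N\Phi^*+O(\eta^{4/3})n+d_T .
\end{equation}

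\subsection{Removing the Assumptions}\label{sec:remove}

The output has length at most $5n$. If $d_V>\eta^2n$, then $\Delta\le5\eta^{-2}d_V$. So whenever $d_\omega=0$, inequality \eqref{eq:core} holds after $5\eta^{-2}d_V$ is added to its right-hand side.

For general $d_\omega$, apply Lemma~\ref{le:coupling} conditionally on $(V,T)$. This couples $\omega$ to states $\tilde\omega$ that have the prescribed law and are independent of $(V,T)$. The expected fraction $x$ of letters with $\omega_t\ne\tilde\omega_t$ is at most $\sqrt{\ell d_\omega/N}$.

Replacing $\omega$ by $\tilde\omega$ leaves $d_T$ and $d_V$ unchanged. By Fano's inequality in each letter, it changes each of $H(O,\omega)$ and $H(\omega)$ by at most $cN(\hb(x)+x)$, where $c$ is computable from the alphabets of a letter. It changes the expected length of the output by at most $5nx$. Hence $\Delta$ changes by at most $c'N(d_\omega/N)^{1/4}$, with $c'$ computable. Finally,
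\[
c'N(d_\omega/N)^{1/4}\le\eta^2N+(c')^4\eta^{-6}d_\omega .
\]
Converting back to bits gives \eqref{eq:static}.\qed

\end{document}
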